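\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dlog}{Dlog}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cfb}{C_{\rm fb}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Classical Feedback Capacity of Qubit Channels\\
Beyond the Entanglement-Breaking Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the classical capacity with noiseless classical feedback for two
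families of qubit channels that can distribute entanglement: (a) Pauli
channels in which one error is sufficiently dominant, and (b) depolarizing
channels in an interval beyond the entanglement-breaking threshold. The
senders and receivers may keep arbitrary quantum memories. In both cases
feedback gives no gain over classical coding in a fixed basis. The first
family is described by one explicit inequality, has nonempty interior among
unital qubit channels, and contains channels arbitrarily close to the
identity. For it we also find the exact strong converse exponent. The second
result answers a question of Ding, Khatri, Quek, Shor, Wang and Wilde on an
interval where the best earlier bound is not tight. The interval is small and
its endpoint is not computed, so their question remains open at lower noise.
\end{abstract}

\begin{IEEEkeywords}
Quantum channels, classical capacity, feedback, Pauli channels, depolarizing
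channel, strong converse, relative entropy of entanglement.
\end{IEEEkeywords}

\section{Introduction}
Feedback cannot raise the capacity of a classical memoryless channel
\cite{Shannon}. For a quantum channel it can \cite{BDSS,SS}. The two parties
may spend some channel uses on distributing noisy entanglement, clean it with
the help of feedback, and use it later for dense coding. A converse must
therefore account for the quantum correlations stored between transmissions.
This has proved difficult even for unital qubit channels, whose capacity
without feedback has been known since 2002 \cite{King}. In particular, Ding
et al.\ \cite{DKQSWW} asked whether classical feedback increases the capacity
of the depolarizing channel.

This paper gives conditions under which it does not. They cover an explicit
region of unital qubit channels and a range of depolarizing channels that do
not break entanglement.

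\subsection{Bounds on the Feedback Capacity}
The entanglement-assisted capacity is an upper bound, since it is attained
with quantum feedback \cite{Bowen}. Ding, Quek, Shor and Wilde \cite{DQSW}
bounded the feedback capacity by the maximum output entropy. They did so by
tracking the sum of the receiver's information and an entanglement term. A
strong converse bound, the $\Upsilon$-information, was obtained in
\cite{DKQSWW} by comparing the channel with maps that can neither signal nor
create distillable entanglement. Recently Wilde \cite{Wilde} used the
entanglement of formation as the entanglement term. His bound $U_{\rm F}$ is
the best one known for the qubit depolarizing channel. It is numerically very
close to the unassisted capacity at high noise, but it is strictly larger for
every noisy depolarizing channel that does not break entanglement
(Remark~\ref{rem:UF}).

\subsection{Related Work}
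Feedback is known to be useless for entanglement-breaking channels
\cite{BN,DW}, for erasure and pure-loss channels \cite{DQSW}, and for flagged
mixtures of a noiseless channel and an entanglement-breaking channel
\cite{Wilde}. To our knowledge, no earlier exact result covers a
qubit-to-qubit channel that is not entanglement breaking and has capacity
below one bit.

Without feedback, King \cite{King} proved additivity for unital qubit
channels, and K\"onig and Wehner \cite{KW} proved the strong converse.
Additivity is now known for all qubit channels; see \cite{Wu} and its
references. These results do not cover feedback, which lets the sender act on
the outcomes of measurements on earlier outputs.

\subsection{An Example and the Method}
Suppose that a qubit suffers a bit flip with probability $0.01$ and,
independently, a phase flip with probability $0.1$. Classical coding in the
$Z$ basis achieves $0.919$ bits per use. The channel can also generate at
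least $0.450$ ebits per use, and free entanglement would raise its capacity
to $1.450$ bits. We show that no feedback code achieves more than the first
of these rates.

The proof has two steps. First we compare an arbitrary code with a separable
process in which the receiver learns nothing. This gives the R\'enyi converse
of order two for every unital qubit channel. Then we apply that converse to
the \emph{same code} on a second channel, which has more bit flips. If the
two channels have a common optimal input basis, a change of measure turns the
order-two bound into the Shannon bound.

The depolarizing channel has no preferred basis, so this change of measure
fails. For that channel we let the receiver's memory and the environment's
memory each estimate the basis in which the sender is signalling. The two
measurements commute. Each can therefore be used to linearize an operator
logarithm on the other side, and the converse reduces to inequalities between
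$2\times2$ matrices.

\subsection{Contributions}
\noindent$\bullet$ \textbf{Biased Pauli channels:} under condition
\eqref{eq:bias}, the feedback capacity and the strong converse exponent are
those of a binary symmetric channel (Theorem~\ref{thm:pauli} and
Corollary~\ref{cor:pauli}). The same theorem gives a strong converse bound
for every unital qubit channel.

\noindent$\bullet$ \textbf{Depolarizing channels:} feedback does not increase
the capacity on an interval beyond the entanglement-breaking threshold
(Theorem~\ref{thm:dep}). This follows from a bound on the entanglement
created by one channel use (Lemma~\ref{lem:amort}).

Section~\ref{sec:pauli} treats Pauli channels, Section~\ref{sec:dep} treats
the depolarizing channel, and Section~\ref{sec:conc} concludes. Three proofs
are deferred to the Appendix. Logarithms are natural, $h$ is the binary
entropy, and all systems are finite dimensional.

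\section{Biased Pauli Channels}\label{sec:pauli}

\subsection{Channel Model}
Let $\N$ be a channel from $A$ to $B$. The sender Alice and the receiver Bob
hold memories $A'$ and $B'$ of arbitrary size, initially in a fixed product
state.

\begin{definition}
In an $(n,K)$ feedback code, Alice holds a uniform message
$m\in\{1,\dots,K\}$ and the following round is performed $n$ times.
\begin{itemize}
\item[(i)] Bob applies an instrument to his memory, records the outcome, and
sends it to Alice.
\item[(ii)] Alice applies a channel, which may depend on $m$ and on the
outcome, to produce her new memory and an input $A$.
\item[(iii)] The channel $\N$ acts on $A$, and Bob adds $B$ to his memory.
\end{itemize}
Bob then measures a POVM $\{\Lambda_m\}$. We write $P_{\rm s}$ for the
probability that the outcome equals the message.
\end{definition}

\begin{definition}
The feedback capacity $\Cfb(\N)$ is the supremum of the rates $R$ for which
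there are $(n,\lceil e^{nR}\rceil)$ feedback codes with $P_{\rm s}\to1$. The
strong converse exponent at rate $R$ is the limit of
$-\frac1n\log P_{\rm s}$ for the best such codes.
\end{definition}

Up to unitaries at the input and output, every unital qubit channel is a
Pauli channel \cite{King}. Pauli and Clifford unitaries permute its four
probabilities arbitrarily, so we may use the standard form
\begin{equation}\label{eq:std}
\N(\rho)=p_0\rho+p_1Z\rho Z+p_2X\rho X+p_3Y\rho Y,\qquad
p_0\ge p_1\ge p_2\ge p_3 .
\end{equation}
The channel breaks entanglement exactly when $p_0\le1/2$ \cite{Ruskai}. In
the $Z$ basis it acts as a binary symmetric channel (BSC) with crossover
probability $f=p_2+p_3$. We assume $f>0$, since otherwise the capacity is one
bit with or without feedback \cite{DQSW}. Put
\[
z_\alpha=f^\alpha+(1-f)^\alpha,\qquad
C_\alpha=\log2+\frac{\log z_\alpha}{\alpha-1}.
\]
As $\alpha\downarrow1$, $C_\alpha$ tends to $\log2-h(f)$, the capacity of
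$\N$ without feedback \cite{King}.

\subsection{Prior Results}
We use two known results.

\begin{proposition}[King {\cite[Lemma~4]{King}}]\label{prop:king}
Let $\N$ be in standard form and let $r$ be a qubit state. There are
probabilities $t_j$ and unitaries $U_j,W_j$ such that
$\Tr(ZU_jrU_j^\dagger)=0$ for all $j$ and, for all $\rho$,
\[
\N(\rho)=\sum_jt_jW_j\big[(1-f)U_j\rho U_j^\dagger
+fZU_j\rho U_j^\dagger Z\big]W_j^\dagger .
\]
\end{proposition}

\begin{proposition}[Arimoto \cite{Arimoto}, Dueck and K\"orner \cite{DK}]
\label{prop:bsc}
For $R>\log2-h(f)$, the strong converse exponent of the BSC is
$\sup_{\alpha>1}\frac{\alpha-1}{\alpha}(R-C_\alpha)$.
\end{proposition}

\subsection{A Condition Under Which Feedback Is Useless}
\begin{theorem}\label{thm:pauli}
Let $\N$ be in standard form and let $\alpha>1$. If
\begin{equation}\label{eq:alpha}
p_1\ge p_2\Big(\frac{1-f}{f}\Big)^{1-\alpha/2},
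\end{equation}
then every $(n,K)$ feedback code satisfies
\begin{equation}\label{eq:sc}
P_{\rm s}\le\big(e^{nC_\alpha}/K\big)^{(\alpha-1)/\alpha}.
\end{equation}
\end{theorem}

Condition \eqref{eq:alpha} always holds for $\alpha\ge2$, and we treat that
case first. Comparison with a useless process is the method of
\cite{PV,DW,DKQSWW}. Property (a) below is a variational form of a bound on
the measured R\'enyi divergence \cite{BFT}. It allows us to use a different
instance of Proposition~\ref{prop:king} for each term of a separable
decomposition.

\begin{lemma}\label{lem:two}
Inequality \eqref{eq:sc} holds for every $\alpha\ge2$.
\end{lemma}
\begin{IEEEproof}
Let $s=\alpha/(\alpha-1)\in(1,2]$ and $\nu=z_\alpha^{s-1}$. Let $\rho^m$ be
the current state of both laboratories given message $m$. At each stage we
construct separable operators $\sigma^m\ge0$ such that, when $i$ channel uses
have occurred,
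\begin{itemize}
\item[(a)] $(\Tr\rho^mH)^s\le\nu^i\Tr\sigma^mH^s$ for every $H\ge0$;
\item[(b)] Bob's marginal of $\sigma^m$ has trace $2^i$ and does not depend
on $m$.
\end{itemize}
Initially take $\sigma^m=\rho^m$, so that (a) is Jensen's inequality. In
steps (i) and (ii) of a round, apply to $\sigma^m$ the same channel $\Phi$
that acts on $\rho^m$. This preserves separability and (b). It preserves (a)
because $x^s$ is operator convex, which gives
$\Phi^\dagger(H)^s\le\Phi^\dagger(H^s)$ \cite{Bhatia}.

For step (iii), write $\sigma^m=\sum_xa_x\otimes b_x$, with states $a_x$ on
$A'A$ and $b_x\ge0$ on $B'$. Fix $x$ and apply Proposition~\ref{prop:king} to
the $A$ marginal of $a_x$. Put $L_{jl}=W_jZ^lU_j$ for $l=0,1$, and
$(f_0,f_1)=(1-f,f)$. Then
$\N^\dagger(H)=\sum_{j,l}t_jf_lL_{jl}^\dagger HL_{jl}$. Operator convexity
with the weights $t_jf_l^\alpha/z_\alpha$ gives
\begin{equation}\label{eq:jensen}
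\N^\dagger(H)^s\le\nu\sum_{j,l}t_jL_{jl}^\dagger H^sL_{jl},
\end{equation}
where we used $\alpha(s-1)=s$. The left side does not depend on $x$. Define
\[
a_x'=\sum_{j,l}t_jL_{jl}a_xL_{jl}^\dagger
=2\sum_j\sum_{y=0}^1t_j\,\langle y|U_ja_xU_j^\dagger|y\rangle
\otimes W_j\proj yW_j^\dagger .
\]
This operator is separable across $A':B$. Its $B$ marginal is $I$, because
each $\langle y|U_ja_xU_j^\dagger|y\rangle$ has trace $1/2$. Hence
$\sum_xa_x'\otimes b_x$ is separable across $A':BB'$ and satisfies (b). By
\eqref{eq:jensen}, and (a) applied to $\N^\dagger(H)$, it also satisfies (a).

At the end, (a), (b) and $\sum_m\Lambda_m^s\le I$ give
\[
P_{\rm s}^s\le\frac1K\sum_m(\Tr\rho^m\Lambda_m)^s\le\frac{(2\nu)^n}{K}
=\frac{e^{nC_\alpha}}{K}.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:pauli}]
Let $1<\alpha<2$ and fix a code. For $e\in\{0,1,2,3\}^n$, let $P(e)$ be its
success probability when the $i$th channel use is replaced by the Pauli error
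with index $e_i$. By linearity, the code succeeds on any Pauli channel $p'$
with probability $\sum_eP(e)\prod_ip'_{e_i}$.

Put $\ell_0=\ell_1=1-f$ and $\ell_2=\ell_3=f$, and choose
$p_j'=p_j\ell_j^{\alpha/2-1}/z_{\alpha/2}$. By \eqref{eq:alpha}, this channel
is again in standard form. Its crossover probability is
$f^{\alpha/2}/z_{\alpha/2}$. Write $p(e)=\prod_ip_{e_i}$ and
$\ell(e)=\prod_i\ell_{e_i}$. Lemma~\ref{lem:two} at order two, applied to
$p'$, gives
\[
\sum_ep(e)\ell(e)^{\alpha/2-1}P(e)\le(2^nz_\alpha^n/K)^{1/2}.
\]
Since $P(e)\le1$, we also have
$\sum_ep(e)\ell(e)^{\alpha-1}P(e)\le z_\alpha^n$. For
$t=2(\alpha-1)/\alpha\in(0,1)$ we have $t(\alpha/2-1)+(1-t)(\alpha-1)=0$.
H\"older's inequality therefore yields
\[
P_{\rm s}\le(2^nz_\alpha^n/K)^{t/2}z_\alpha^{n(1-t)}
=(2^n/K)^{(\alpha-1)/\alpha}z_\alpha^{n/\alpha},
\]
which is \eqref{eq:sc}.
\end{IEEEproof}

\begin{corollary}\label{cor:pauli}
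If $\N$ is in standard form and
\begin{equation}\label{eq:bias}
p_1^2\,(p_2+p_3)\ \ge\ p_2^2\,(p_0+p_1),
\end{equation}
then $\Cfb(\N)=\log2-h(f)$. At every rate $R>\Cfb(\N)$, the strong converse
exponent with feedback is $\sup_{\alpha>1}\frac{\alpha-1}{\alpha}(R-C_\alpha)$,
which is positive.
\end{corollary}
\begin{IEEEproof}
Since $f\le1/2$, condition \eqref{eq:bias} implies \eqref{eq:alpha} for all
$\alpha>1$. This gives the converse statements. Codes for the BSC, used in
the $Z$ basis, attain the capacity and, by Proposition~\ref{prop:bsc}, the
exponent.
\end{IEEEproof}

\subsection{Examples and Comparison With Earlier Bounds}
\begin{example}[Independent flips]
Let bit flips and phase flips occur independently with probabilities $f$ and
$g$, where $0<f\le g\le1/2$. Condition \eqref{eq:bias} becomes
\[
\Big(\frac{g}{1-g}\Big)^2\ge\frac{f}{1-f}.
\]
It holds strictly for $(f,g)=(0.01,0.1)$, the example of the Introduction,
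and hence for all nearby unital channels. It also holds when $f=g^2$, which
gives channels arbitrarily close to the identity.
\end{example}

\begin{example}[Depolarizing noise]
Let $\N_\lambda(\rho)=\lambda\rho+(1-\lambda)I/2$ with $0<\lambda<1$. Then
$p_1=p_2$, so \eqref{eq:alpha} holds only for $\alpha\ge2$. Thus
$C_2=\log(1+\lambda^2)$ is a strong converse bound. At $\lambda=1/2$ it
equals $0.322$ bits. The $\Upsilon$ strong converse bound of \cite{DKQSWW}
equals $0.406$ bits, as evaluated in \cite{Wilde}. The bound $U_{\rm F}$ is
smaller than both, but it is a weak converse.
\end{example}

\section{Depolarizing Channels}\label{sec:dep}
The channel $\N_\lambda$ breaks entanglement for $0\le\lambda\le1/3$ and
does not for $\lambda>1/3$. In this section put $a=(1+\lambda)/2$ and
$b=(1-\lambda)/2$.

\subsection{Prior Results}
The relative entropy of entanglement \cite{VP} is the minimum of
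$D(\rho\|\sigma)$ over separable states $\sigma$. Let $\E$ denote its
regularization. It is nonnegative, vanishes on separable states, and does not
increase under local operations and classical communication. It also
satisfies $\E(\rho^{\otimes r})=r\E(\rho)$.

\begin{proposition}[Winter {\cite[Corollary~8]{Winter}}]\label{prop:cont}
If $\frac12\|\rho-\rho'\|_1\le\delta$ and one party has dimension $d$, then
$|\E(\rho)-\E(\rho')|\le\delta\log d+(1+\delta)h(\frac{\delta}{1+\delta})$.
\end{proposition}

For $S>0$, the derivative of the logarithm at $S$ is the positive linear map
\[
\Dlog_S(L)=\int_0^\infty(S+t)^{-1}L(S+t)^{-1}\,dt .
\]
It maps $S$ to $I$. Operator concavity of the logarithm gives, for $S'>0$,
\begin{equation}\label{eq:tangent}
\log S'\le\log S+\Dlog_S(S'-S).
\end{equation}
We write $\{L>L'\}$ for the projector onto the positive part of $L-L'$.

\begin{proposition}[Cheng and Liu {\cite[Theorem~B.1]{CL}}; see also
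\cite{Frenkel}]\label{prop:cake}
If $S>0$ and $L\ge0$, then $\Dlog_S(L)=\int_0^\infty\{L>uS\}\,du$.
\end{proposition}

\subsection{The Capacity Beyond the Threshold}
\begin{theorem}\label{thm:dep}
There is $\lambda_0>1/3$ such that $\Cfb(\N_\lambda)=\log2-h(b)$ for all
$\lambda\in[1/3,\lambda_0]$.
\end{theorem}

From now on $\eps>0$ is a sufficiently small absolute constant, and
\begin{equation}\label{eq:param}
\tfrac13\le\lambda\le\tfrac13+\eps^2,\qquad\theta=1-\tfrac{27}{2}\eps .
\end{equation}
The constants implied by $O(\cdot)$ are absolute. The theorem follows from
the next lemma.

\begin{lemma}\label{lem:amort}
For every state $\rho$ on $A'AB'$, the output $\omega=\N_\lambda(\rho)$
satisfies
\[
\E(A':BB')_\omega-\E(A'A:B')_\rho\le(1-\theta)\big[H(B|B')_\omega-h(b)\big].
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:dep}]
We use the accounting of \cite{DQSW,Wilde} with a different entanglement
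term. Let $W$ and $W'$ be two classical copies of the message, and consider
\[
\Theta=I(W;B')+\frac{\E(WA':W'B')}{1-\theta}.
\]
Initially $\Theta=0$, and steps (i) and (ii) of a round increase neither
term. In step (iii), the first term grows by
\[
H(B|B')-H(B|B'W)\le\log2-H(B|B'W).
\]
By Lemma~\ref{lem:amort}, applied with the memories $WA'$ and $W'B'$, the
second term grows by at most $H(B|B'W)-h(b)$. Hence at the end
$I(W;B')\le\Theta\le n(\log2-h(b))$. The Holevo bound and Fano's inequality
give the converse with $\lambda_0=1/3+\eps^2$. Coding in a fixed basis
achieves this rate.
\end{IEEEproof}

\begin{remark}\label{rem:UF}
The bound of \cite{Wilde} does not give this result. Take a pure input with
Schmidt weights $(1-x,x)$. By covariance, $U_{\rm F}(\N_\lambda)$ is at least
$\log2$, minus the entropy of $B$, plus the entanglement of formation of the
output. The entropy is $h(b)+O(x)$. For $1/3<\lambda<1$ the output has
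concurrence $(3\lambda-1)\sqrt{x(1-x)}$, so its entanglement of formation is
of order $x\log(1/x)$ \cite{Wootters}. Small $x$ therefore gives
$U_{\rm F}(\N_\lambda)>\log2-h(b)$. Lemma~\ref{lem:amort} charges such an
input only $O(x)$.
\end{remark}

\subsection{Entanglement Created by One Channel Use}
We prove Lemma~\ref{lem:amort} by following a decomposition of a purification
through the channel. Here $X$, $Y$ and $R$ denote systems held by Alice, Bob
and the environment.

\begin{definition}
An \emph{expansion} of a unit vector $\psi$ on $XYR$ is a finite sum
$\psi=\sum_xu_x\otimes v_x\otimes w_x$, with unit vectors $u_x$, such that
\[
S=\sum_x\proj{v_x}>0,\qquad T=\sum_x\proj{w_x}>0 .
\]
Its \emph{value} is $\Psi=\langle\psi|\log S+\log T|\psi\rangle$.
\end{definition}

By adding terms with $w_x=0$ or $v_x=0$, we can enlarge $S$ or $T$ by any
positive operator. We call this \emph{padding}.

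\begin{lemma}\label{lem:exp}
Let $\psi$ be a unit vector on $XYR$.
\begin{itemize}
\item[(i)] Every expansion satisfies $\E(X:Y)_\psi\le\Psi+H(Y)_\psi$.
\item[(ii)] Let $\sigma$ be a separable state of full rank on $XY$, and let
$\delta>0$. There are unit vectors $\psi_r$ with
$\|\psi_r-\psi^{\otimes r}\|\to0$ that, for large $r$, have expansions with
$\Psi+H(Y^r)_{\psi_r}\le r\big(D(\psi_{XY}\|\sigma)+\delta\big)$.
\end{itemize}
\end{lemma}

Let $V:A\to BE$ be the minimal Stinespring isometry of $\N_\lambda$.

\begin{lemma}\label{lem:step}
If $\psi$ on $(A'A)YR$ has an expansion of value $\Psi$, then $V\psi$ on
$A'(BY)(ER)$ has an expansion of value $\Psi^+$ with
\[
\Psi^++\theta H(B|Y)_{V\psi}\le\Psi-(1-\theta)h(b).
\]
\end{lemma}

The proofs are in Appendices~\ref{app:exp} and~\ref{app:step}.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:amort}]
Let $\psi$ purify $\rho$. Fix $l$ and a separable state $\sigma$ of full rank
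on $l$ copies of $A'A:B'$. Apply Lemma~\ref{lem:exp}(ii) to
$\psi^{\otimes l}$, and send the $N=rl$ input qubits of $\psi_r$ one at a
time. Let $Y$ and $Y^+$ be Bob's initial and final systems. Summing
Lemma~\ref{lem:step} over the qubits gives
\[
\Psi^++\theta H(Y^+)\le\Psi+\theta H(Y)-N(1-\theta)h(b).
\]
By both parts of Lemma~\ref{lem:exp}, the final state $\omega_r$ satisfies
\[
\E(\omega_r)\le r\big(D(\rho^{\otimes l}\|\sigma)+\delta\big)
+(1-\theta)\big[H(Y^+)-H(Y)-Nh(b)\big].
\]
Divide by $N$ and let $r\to\infty$. Since
$\|\omega_r-\omega^{\otimes N}\|_1\to0$, Proposition~\ref{prop:cont} and
Fannes' inequality give
\[
\E(\omega)\le\tfrac1l\big(D(\rho^{\otimes l}\|\sigma)+\delta\big)
+(1-\theta)\big[H(B|B')_\omega-h(b)\big].
\]
Taking the infimum over $\delta$, $\sigma$ and $l$ proves the lemma. States
of full rank suffice, since mixing $\sigma$ with the maximally mixed state at
weight $\eta$ costs at most $-\log(1-\eta)$.
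\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
Classical feedback does not increase the capacity of Pauli channels that
satisfy \eqref{eq:bias}, or of depolarizing channels slightly beyond the
entanglement-breaking threshold. We have not settled the question for all
unital qubit channels. In particular, the depolarizing channel with
$\lambda_0<\lambda<1$ remains open, and the constants in our proof give only
a short interval. It is also open whether a strong converse holds on that
interval.

\appendices

\section{Proof of Lemma~\ref{lem:exp}}\label{app:exp}
\emph{Part (i).} Fix $\delta>0$, and write $\av\cdot$ for expectation in
$\psi$. Let $P$ project onto the eigenvalues of $S^{\otimes r}$ that are at
most $e^{r(\av{\log S}+\delta)}$, and define $P'$ in the same way from $T$.
Let $Q$ be the typical projector of $\psi_Y^{\otimes r}$, of rank at most
$e^{r(H(Y)+\delta)}$. By the law of large numbers,
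$\psi'=(QP\otimes P')\psi^{\otimes r}$ satisfies
$\|\psi'-\psi^{\otimes r}\|\to0$.

Index the terms of the $r$-fold expansion by $x$. The Gram matrix of the
vectors $P'w_x$ has norm $\|P'T^{\otimes r}P'\|$. Hence
\[
\psi'_{XY}\le\|P'T^{\otimes r}P'\|\sum_x\proj{u_x}\otimes QP\proj{v_x}PQ .
\]
The right side is separable and has trace at most
$e^{r(\Psi+H(Y)+3\delta)}$. By operator monotonicity of the logarithm, the
normalized state $\psi'_{XY}$ has $\E\le r(\Psi+H(Y)+3\delta)+o(1)$. Divide
by $r$, apply Proposition~\ref{prop:cont}, and let $\delta\to0$.

\emph{Part (ii).} Let $P$ project onto the eigenvalues of
$\sigma^{\otimes r}$ that are at least $e^{r(\av{\log\sigma}-\delta/3)}$. Let
$Q$ project onto the eigenvalues of $\psi_R^{\otimes r}$ that are at most
$e^{-r(H(R)-\delta/3)}$. Let $\psi_r$ be the normalization of
$(P\otimes Q)\psi^{\otimes r}$. Again $\|\psi_r-\psi^{\otimes r}\|\to0$.

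Write $\sigma^{\otimes r}=\sum_x\proj{u_x\otimes v_x}$ with unit vectors
$u_x$, and put
$w_x=\langle u_x\otimes v_x|(\sigma^{\otimes r})^{-1}\ket{\psi_r}$. Then
$\psi_r=\sum_xu_x\otimes v_x\otimes w_x$. Since $H(R)=H(XY)$, for large $r$
we have
\[
\sum_x\proj{w_x}=\Tr_{X^rY^r}\big[(\sigma^{\otimes r})^{-1}\proj{\psi_r}\big]
\le e^{r(D(\psi_{XY}\|\sigma)+\delta)}I .
\]
Pad $T$ to equal the right side. The operator $S=\sigma_Y^{\otimes r}$ is a
state, so its logarithm has expectation at most $-H(Y^r)$ in $\psi_r$. The
claim follows. \hfill\IEEEQED

\section{Splitting the Output of One Term}\label{app:split}
For a unit vector $j\in\mathbb R^3$, let $\sigma_j$ be the Pauli operator in
direction $j$, with eigenvectors $\ket0,\ket1$ for $+1,-1$. In this basis
\begin{equation}\label{eq:V}
V\ket0=\ket0e_0+\ket1f_0,\qquad V\ket1=\ket1e_1+\ket0f_1 ,
\end{equation}
where $\|e_0\|^2=\|e_1\|^2=a$, $\|f_0\|^2=\|f_1\|^2=b$ and
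$\langle e_0,e_1\rangle=\lambda$. All other inner products vanish. Write
$e_1=\kappa e_0+e_\perp$, where $\kappa=\lambda/a=\frac12+O(\eps^2)$. The
vectors $e_0,f_0,e_\perp,f_1$ form an orthogonal basis of $E$.

A \emph{type} is either a unit vector $j$ or the symbol $*$. Put
$\zeta=\lambda-2\eps$ and $g=11\eps/(20\zeta)$. On $B$ define
\[
\Gamma_j=\sigma_j,\qquad\Gamma_*=gI,\qquad
B_j=\tfrac12(I+\zeta\Gamma_j)\ \text{ for every type } j.
\]
Thus $B_j=\diag(a-\eps,b+\eps)$ for a unit vector $j$, and
$B_*=(\frac12+\frac{11}{40}\eps)I$. On $E$, in the basis
$e_0,f_0,e_\perp,f_1$, define
\[
\Xi_j^{-1}=\diag\big(1-\tfrac\eps a,\ 1+\tfrac\eps b,\ 1+3\eps,\
1-\tfrac94\eps\big),\qquad\Xi_*^{-1}=(1+\tfrac\eps5)I .
\]

\begin{lemma}\label{lem:split}
For every unit vector $u$ on $A'A$ there are a unit vector
$j\in\mathbb R^3$, a number $s\in[0,1]$, and a finite sum
$Vu=\sum_lu_l\otimes\beta_l\otimes\gamma_l$ on $A'BE$, with unit vectors
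$u_l$, such that
\[
\sum_l\proj{\beta_l}\le(1-s)B_j+sB_*,\qquad
\sum_l\proj{\gamma_l}\le(1-s)\Xi_j+s\Xi_* .
\]
\end{lemma}
\begin{IEEEproof}
The Schmidt decomposition $u=\sqrt{1-s/2}\,\ket{00}+\sqrt{s/2}\,\ket{11}$
defines $j$ and $s$. Put $\Xi^{-1}=(1-s)\Xi_j^{-1}+s\Xi_*^{-1}$, and let
$\Omega$ be the $A'B$ marginal of $\Xi^{-1/2}Vu$. By \eqref{eq:V}, its
diagonal in the basis $00,01,10,11$ is
\[
\big((1-\tfrac s2)g_0,\ (1-\tfrac s2)k_0,\ \tfrac s2k_1,\ \tfrac s2g_1\big).
\]
Its only off-diagonal entries, between $00$ and $11$, equal
$c\sqrt{(1-s/2)s/2}$. The tuple $(g_0,g_1,k_0,k_1,c)$ is the convex
combination, with weights $1-s$ and $s$, of
\begin{gather*}
\big(a-\eps,\ a+\tfrac54\eps+O(\eps^2),\ b+\eps,\ b-\tfrac34\eps+O(\eps^2),\
\lambda-\tfrac12\eps+O(\eps^2)\big)\\
\text{and}\qquad(1+\tfrac\eps5)\,(a,\ a,\ b,\ b,\ \lambda).
\end{gather*}
Obtain $\Omega'$ from $\Omega$ by replacing both entries $b$ in the second
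tuple by $\lambda$. Since $0\le\lambda-b=O(\eps^2)$, we have
$\Omega'\ge\Omega$.

The partial transpose of $\Omega'$ is positive if $k_0k_1\ge c^2$, and this
is a convex condition on the tuple. For the first tuple,
$k_0k_1-c^2=\frac5{12}\eps+O(\eps^2)>0$. For the modified second tuple,
equality holds. As $\Omega'$ is supported on two qubits, it is separable
\cite{Horodecki}. Write $\Omega'=\sum_l\proj{u_l}\otimes\proj{\beta_l}$ with
unit vectors $u_l$.

The $B$ marginal of $\Omega'$ is diagonal, with entries
$(1-\frac s2)g_0+\frac s2k_1$ and $(1-\frac s2)k_0+\frac s2g_1$. After
subtracting $(1-s)B_j$, these become
\[
s\Big[\frac12+\eps\Big(\frac1{10}+\frac{1-s}8\pm\frac{1-s}{30}\Big)
+O(\eps^2)\Big].
\]
Since $\frac1{10}+\frac18+\frac1{30}<\frac{11}{40}$, the first claimed
inequality holds.

Finally, $\Omega\le\Omega'$ and Douglas' factorization lemma \cite{Douglas}
give $\Xi^{-1/2}Vu=\sum_lu_l\otimes\beta_l\otimes\gamma_l'$ with
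$\sum_l\proj{\gamma_l'}\le I$. Put $\gamma_l=\Xi^{1/2}\gamma_l'$. Operator
convexity of the inverse gives $\Xi\le(1-s)\Xi_j+s\Xi_*$, which proves the
second inequality.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}
Apply Lemma~\ref{lem:split} to each $u_x$. Give the term $x$ weight $1-s_x$
in type $j_x$ and weight $s_x$ in type $*$. Let $S_j$ and $T_j$ be the
weighted sums of $\proj{v_x}$ and $\proj{w_x}$ in type $j$. Then
$\sum_jS_j=S$ and $\sum_jT_j=T$. After padding, $V\psi$ has an expansion with
\[
S^+=\sum_jB_j\otimes S_j,\qquad T^+=\sum_j\Xi_j\otimes T_j .
\]
The operators $F_i=\Dlog_S(S_i)$ form a POVM on $Y$, and the operators
$G_j=\Dlog_T(T_j)$ form a POVM on $R$. Below, $\av\cdot$ is expectation in
$V\psi$, and identity factors are omitted. For operators $O_{ij}$ on $A$,
write
\[
[O_{ij}]=\sum_{i,j}\langle\psi|O_{ij}\otimes F_i\otimes G_j|\psi\rangle .
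\]
This quantity is nonpositive if every $O_{ij}\le0$. On $A$, put
$D_j=I-\sigma_j$ for unit vectors $j$, and $D_*=I$.

\emph{Step 1: Bob's side.}
Let $\Delta=\sum_i\Gamma_i\otimes S_i$, so that $-S\le\Delta\le S$. For
$0\le t<1$ put $L(t)=\log(S+t\Delta)-\log S$. Then
$\log S^+-\log S=L(\zeta)-\log2$. Data processing for the relative entropy
under $\Tr_B$, followed by \eqref{eq:tangent}, gives
\begin{align*}
H(B|Y)&\le-\av{\log(S+\lambda\Delta)}+\av{\log(2S+2\lambda gS_*)}\\
&\le\log2-\av{L(\lambda)}+\lambda g\av{F_*}.
\end{align*}
Hence $\mathcal B:=\av{\log S^+-\log S}+\theta H(B|Y)$ satisfies
\begin{equation}\label{eq:B1}
\mathcal B\le-(1-\theta)\log2+\av{L(\zeta)-\theta L(\lambda)}
+\theta\lambda g\av{F_*}.
\end{equation}

Let $\Pi_y=\{\Delta>yS\}$ and $M=S+\Delta$, so that $0\le M\le2S$.
Proposition~\ref{prop:cake} and the substitution $z=u/(1-uw)$ give
\[
\frac{d}{dw}\log(S+wM)=\int_0^2\frac{\Pi_{z-1}}{(1+wz)^2}\,dz .
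\]
We evaluate this at $w=0$, and we also integrate it up to $w=t/(1-t)$, using
$S+t\Delta=(1-t)(S+wM)$. The results are
\[
\int_{-1}^1\Pi_y\,dy=I+\Gamma,\qquad
L(t)=\log(1-t)+\int_{-1}^1\frac{t\,\Pi_y}{1+ty}\,dy,
\]
where $\Gamma=\Dlog_S(\Delta)=\sum_i\Gamma_i\otimes F_i$. Define
\[
\phi(y)=\log(1+\zeta y)-\theta\log(1+\lambda y),\quad
k=\frac{\phi(1)-\phi(-1)}2,\quad d=\max_{|y|\le1}|\phi'(y)-k| .
\]
Then
\[
L(\zeta)-\theta L(\lambda)=\phi(-1)+k(I+\Gamma)+\Upsilon,\qquad
\Upsilon=\int_{-1}^1(\phi'(y)-k)\Pi_y\,dy .
\]
Since $\phi'-k$ has integral zero, we may replace $\Pi_y$ by $\Pi_y-I$ in
$\Upsilon$. The two forms give $\Upsilon\le d(I+\Gamma)$ and
$\Upsilon\le d(I-\Gamma)$.

Let $J_j=\diag(1,-1,-1,1)$ in the basis $e_0,f_0,e_\perp,f_1$ for $j$, and
let $J_*=0$. The operator $J=\sum_jJ_j\otimes G_j$ acts on $ER$ and satisfies
$-I\le J\le I$. Tensor the two bounds on $\Upsilon$ with $(I-J)/2$ and
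$(I+J)/2$, respectively, and add them. This gives
$\Upsilon\le d(I-\Gamma\otimes J)$. Now use $V^\dagger\sigma_iV=\lambda\sigma_i$
and $(k+\theta\lambda)g=\frac{11}{20}\eps+O(\eps^2)$. Inequality
\eqref{eq:B1} becomes
\begin{equation}\label{eq:B2}
\mathcal B\le c_B+\Big[-k\lambda D_i
+\big(\tfrac{11}{20}\eps+O(\eps^2)\big)\mathbf 1_{i=*}
+d\big(I-V^\dagger(\Gamma_i\otimes J_j)V\big)\Big],
\end{equation}
where
\[
c_B=-(1-\theta)\log2+a\phi(1)+b\phi(-1)
=a\log(a-\eps)+b\log(b+\eps)+\theta h(b).
\]

It remains to evaluate $k$ and $d$. With $w=(1+y/3)^{-1}\in[\frac34,\frac32]$,
\eqref{eq:param} gives $\phi'(y)=\eps(\frac92w-2w^2)+O(\eps^2)$. The
coefficient of $\eps$ lies in $[\frac94,\frac{81}{32}]$, and its mean over
$y$ is $\frac{27}4\log2-\frac94=2.4287\ldots$. For small $\eps$, therefore,
\begin{equation}\label{eq:kd}
k\lambda\ge0.80\,\eps,\qquad d\le0.18\,\eps .
\end{equation}

\emph{Step 2: the last term of \eqref{eq:B2}.}
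If $i=*$ or $j=*$, then $I-V^\dagger(\Gamma_i\otimes J_j)V\le1+O(\eps)$. If
both types are unit vectors, we claim that
\begin{equation}\label{eq:mis}
I-V^\dagger(\sigma_i\otimes J_j)V\le2D_i+D_j .
\end{equation}
Work in the eigenbasis of $\sigma_j$, with phases chosen so that
$\sigma_i=cZ+sX$ and $c^2+s^2=1$. From \eqref{eq:V},
\[
V^\dagger(Z\otimes J_j)V=\diag(1,\,1-2\lambda\kappa),\qquad
V^\dagger(X\otimes J_j)V=\lambda X .
\]
The right side of \eqref{eq:mis} minus the left side is therefore
\[
\begin{pmatrix}1-c&-(2-\lambda)s\\-(2-\lambda)s&3+3c-2c\lambda\kappa\end{pmatrix}.
\]
Its diagonal is nonnegative. Its determinant is $1-c$ times
$(3-(2-\lambda)^2)(1+c)-2c\lambda\kappa$. The latter expression is affine in
$c$. It equals $2\lambda\kappa$ at $c=-1$ and $\frac19+O(\eps^2)$ at $c=1$,
so it is positive. This proves \eqref{eq:mis}.

\emph{Step 3: the environment's side.}
For every scalar $u>0$, \eqref{eq:tangent} at the point $T/u$ gives
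\[
\log T^+-\log T\le u\sum_j\Xi_j\otimes G_j-\log u-1 .
\]
This is an inequality on $ER$, so $u$ may depend on the outcome of a
measurement on $BY$. Let $U_i=\diag(1-\eps/a,\,1+\eps/b)$ on $B$, in the
eigenbasis of $\sigma_i$, and let $U_*=I$. Measure $\{F_i\}$, then measure
$U_i$, and take $u$ to be the observed eigenvalue. Since
$t-1-\log t\le(t-1)^2$ for $t\ge1/2$, we obtain
\begin{align}
\av{\log T^+-\log T}
&\le\big[V^\dagger(U_i\otimes\Xi_j-\log U_i-I)V\big]\nonumber\\
&\le\big[V^\dagger(\log\Xi_j)V+V^\dagger Q_{ij}^2V\big],\label{eq:R1}
\end{align}
where $Q_{ij}=U_i\otimes\Xi_j-I$.

Put $c_R=-a\log(1-\eps/a)-b\log(1+\eps/b)$, which is $O(\eps^2)$. For a unit
vector $j$, the operator $V^\dagger(\log\Xi_j)V$ is diagonal in the
eigenbasis of $\sigma_j$. Its first entry is exactly $c_R$, and its second is
\[
\eps\big(\kappa^2-3a(1-\kappa^2)+\tfrac94b\big)+O(\eps^2)
=-\tfrac12\eps+O(\eps^2).
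\]
Hence
\begin{equation}\label{eq:R2}
V^\dagger(\log\Xi_j)V=c_R-\big(\tfrac14\eps+O(\eps^2)\big)D_j,\qquad
\log\Xi_*=c_R-\tfrac15\eps+O(\eps^2).
\end{equation}

Next we show that
\begin{equation}\label{eq:R3}
V^\dagger Q_{ij}^2V\le O(\eps^2)(D_i+D_j).
\end{equation}
If either type is $*$, this follows from $\|Q_{ij}\|=O(\eps)$. Otherwise, in
the eigenbasis of $\sigma_j$, the definitions give $Q_{jj}V\ket0=0$. Also
$\|Q_{ij}-Q_{jj}\|=O(\eps|i-j|)$. Thus
$V^\dagger Q_{ij}^2V\le O(\eps^2)(D_j+|i-j|^2)$. Since
$D_i+D_j\ge2-|i+j|\ge|i-j|^2/4$, inequality \eqref{eq:R3} follows.

\emph{Step 4: adding the two sides.}
The constants satisfy $c_B+c_R=-(1-\theta)h(b)$ exactly. Combining
\eqref{eq:B2}--\eqref{eq:R3} gives
\[
\Psi^+-\Psi+\theta H(B|Y)\le-(1-\theta)h(b)
+\big[-\eps A_{ij}+O(\eps^2)(D_i+D_j)\big],
\]
where
\[
A_{ij}=\begin{cases}
(0.80-0.36)D_i+(0.25-0.18)D_j,&i\ne*,\ j\ne*,\\
0.80\,D_i+(0.20-0.18),&i\ne*,\ j=*,\\
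(0.80-0.55-0.18)+0.25\,D_j,&i=*,\ j\ne*,\\
(0.80-0.55-0.18)+0.20,&i=j=*.
\end{cases}
\]
In every case $A_{ij}\ge0.02(D_i+D_j)$. For sufficiently small $\eps$, each
operator inside the bracket is therefore nonpositive, and the lemma follows.
\hfill\IEEEQED

\end{document}
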